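# Global strong solutions and sharp decay for a fluid–structure model of plaque growth

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abels and Liu proved short-time well-posedness for a free-boundary problem in which a Navier–Stokes fluid is enclosed by a growing, incompressible, viscoelastic wall. We prove that in dimensions two and three all small data give global strong solutions, and that these converge to an elastic equilibrium of the grown wall. For data of size $\varepsilon$ the velocity converges at the rate $(t+\varepsilon^{-2/3})^{-3/2}$, and this uniform rate is optimal. The local and global results both allow data with arbitrarily small positive smoothness in $L^q$, $q>n$.

## 1. Introduction

### 1.1. The model

Let $n\ge2$. Let $\Omega_f\Subset\Omega\subset\mathbb R^n$ be bounded $C^2$ domains such that the wall $\Omega_s=\Omega\setminus\overline{\Omega_f}$ is connected. Put
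$$\dot\Omega=\Omega_f\cup\Omega_s,\qquad \Gamma=\partial\Omega_f,\qquad \Gamma_s=\partial\Omega,\qquad S=\Gamma\cup\Gamma_s .$$
The unit normal $N$ points out of $\Omega_f$ on $\Gamma$ and out of $\Omega$ on $\Gamma_s$. We write $[z]=z_s-z_f$ on $\Gamma$ and $[z]=-z_s$ on $\Gamma_s$. Let $\chi$ be the indicator function of $\Omega_s$. The coefficients $\rho,\nu,D$ are positive and constant in each phase. The constants $\mu,\beta,\gamma,\zeta$ are positive, and $\kappa=\gamma\beta/\rho_s$.

The Lagrangian unknowns are the velocity $v$, the pressure $\pi$ and the cell concentration $c$. Set
$$y=X+\int_0^tv\,ds,\quad F=\nabla y,\quad J=\det F,\quad g=J^{1/n},\quad \mathcal A=JF^{-1}F^{-\top},\quad e(v)=\operatorname{sym}\nabla v .$$
The Piola stress is
$$P=\mathcal V(F)\nabla v-\pi\operatorname{cof}F+\mu\chi\,(g^{n-2}F-\operatorname{cof}F),$$
where $\mathcal V(F)H=2\nu_f\operatorname{sym}(HF^{-1})\operatorname{cof}F$ in $\Omega_f$ and $\mathcal V(F)H=2\nu_sJ\operatorname{sym}H$ in $\Omega_s$. The model of Abels and Liu [1], which is based on [20], reads
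$$
\begin{aligned}
&\rho J\partial_tv=\operatorname{div}P,\qquad \operatorname{cof}F:\nabla v=\kappa\chi Jc&&\text{in }\dot\Omega,\\
&\partial_t(Jc)=\operatorname{div}(D\mathcal A\nabla c)-\beta\chi Jc&&\text{in }\dot\Omega,\\
&[v]=0\ \text{ on }\Gamma,\qquad [P]N=0&&\text{on }S,\\
&D\mathcal A\nabla c\cdot N=\zeta\,|(\operatorname{cof}F)N|\,[c]&&\text{on both sides of }\Gamma,\\
&D\mathcal A\nabla c\cdot N=0&&\text{on }\Gamma_s,
\end{aligned}\tag{1.1}
$$
with $(v,c)|_{t=0}=(v^0,c^0)$.

Since $\dot J=\operatorname{cof}F:\nabla v$, we have
$$g=\exp\Big(\frac{\kappa\chi}{n}\int_0^tc\,ds\Big),\tag{1.2}$$
which is the growth law of [1]. The foam-cell concentration solves $\partial_t(Jc^*)=\beta Jc$ in $\Omega_s$ with $c^*(0)=0$. Hence $c^*=\frac{\rho_s}{\gamma}(1-J^{-1})$.

System (1.1) is the exact pull-back of the Eulerian model in [1]. In the arXiv version of [1], the Lagrangian interface conditions are printed without the Jacobian and area factors, and the initial constraint is printed as $\operatorname{div}v^0=0$. We keep these factors and use the constraint (1.3) below, which the equations force.

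### 1.2. Previous results

Abels and Liu [1] prove existence and uniqueness for a short time. They assume $C^3$ boundaries and compatible data in $W_q^{2-2/q}$ with $q>n+2$. Their later results for a cylinder [2] and for a quasi-stationary wall [3] are also local in time, as is the recent result on stress-driven growth in [4]. I know of no global result for (1.1).

Small-data global results are known for fluids coupled to wave equations without growth [7, 10, 11, 12]. For a two-phase viscous drop, Saito, Shibata and Zhang [18] obtain exponential decay for small data orthogonal to the rigid motions. They also use time exponents $p<2$ to admit rough data, under the restriction $1/p+n/q>3/2$. We borrow that idea.

### 1.3. New results

We allow two ranges of exponents:

- **(A)** $1<p<2$ and $n<q<\infty$;
- **(B)** $\max\{n,3\}<p=q<\infty$.

Put $Q=W_q^1(\dot\Omega)$, $V=W_q^2(\dot\Omega)^n\cap W_q^1(\Omega)^n$ and $Z=W_q^2(\Omega_s)^n$. For a time interval $I$ let
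$$\mathbb E(I)=W_p^1(I;L^q)\cap L^p(I;W_q^2(\dot\Omega)),\qquad \mathbb H(I)=H_p^{1/2}(I;L^q)\cap L^p(I;Q),$$
the latter normed by restriction from $\mathbb R$. Let $\mathbb B(I)$ be the space of traces on $S$, taken from $\Omega_s$, of functions in $\mathbb H(I)$, with the quotient norm. Let
$$\mathbb P(I)=\{\pi\in L^p(I;Q):[\pi]\in\mathbb B(I)\},\qquad \mathbb X(I)=\{(v,\pi,c)\in\mathbb E^n\times\mathbb P\times\mathbb E:[v]=0\text{ on }\Gamma\}.$$
A *solution* on $[0,T]$ is an element $U=(v,\pi,c)\in\mathbb X(0,T)$ with $J>0$ that satisfies (1.1). In case (B) this is the class used in [1].

Data $(v^0,c^0)$ are *admissible* if
$$\operatorname{div}v^0=\kappa\chi c^0\quad\text{as distributions in }\Omega\tag{1.3}$$
and the following holds.

- In case (A): $v^0\in B^{2-2/p}_{q,p}(\Omega)^n$ and $c^0\in B^{2-2/p}_{q,p}(\dot\Omega)$.
- In case (B): $v^0,c^0\in W_q^{2-2/q}(\dot\Omega)$, $[v^0]=0$ on $\Gamma$, the tangential part of $[2\nu e(v^0)]N$ vanishes on $S$, and $c^0$ satisfies the last two lines of (1.1) with $F=\mathbb I$.

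Throughout, $\varepsilon>0$ is the norm of the data in these spaces. Case (A) imposes no stress or flux conditions. With $p$ near $1$ it covers data in $W_q^s$ for any $s>0$.

**Theorem 1.** *Let $n\ge2$. For all admissible data, (1.1) has a unique solution on an interval whose length depends on the data only through an upper bound for $\varepsilon$. If $c^0\ge0$, then every solution satisfies $c\ge0$, $g\ge1$ and $0\le c^*<\rho_s/\gamma$.*

Let $Q_0\subset Q$ consist of the functions that are constant on $\Omega_f$, and put
$$\mathcal S(H;g,\Pi)=\mu\chi(g^{n-2}H-\operatorname{cof}H)-\Pi\operatorname{cof}H .$$
An *equilibrium* for $g\in W^1_q(\Omega_s)$ is a pair $(Y,\Pi)\in V\times Q_0$ such that $\mathcal S=\mathcal S(\nabla Y;g,\Pi)$ satisfies
$$\operatorname{div}\mathcal S=0\text{ in }\dot\Omega,\quad[\mathcal S]N=0\text{ on }S,\quad\det\nabla Y=g^n\text{ in }\Omega_s,\quad\int_{\Omega_f}\det\nabla Y=|\Omega_f|.\tag{1.4}$$

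**Theorem 2 (main theorem).** *Let $n\in\{2,3\}$. There are $\varepsilon_0,\alpha,C>0$ such that all admissible data with $\varepsilon\le\varepsilon_0$ have a unique global solution. Put*
$$\psi(t)=(t+\varepsilon^{-2/3})^{-3/2}.$$
*There are $v_\infty\in\mathbb R^n$, $g_\infty\in W_q^1(\Omega_s)$ and an equilibrium $(y_\infty,\Pi_\infty)$ for $g_\infty$ such that, for all $t\ge0$,*
$$\|c\|_{\mathbb E(t,t+1)}+\|g(t)-g_\infty\|_{W^1_q(\Omega_s)}\le C\varepsilon e^{-\alpha t},\tag{1.5}$$
$$\|v-v_\infty\|_{\mathbb E(t,t+1)}+\|\pi-\Pi_\infty\|_{\mathbb P(t,t+1)}+\inf_{b\in\mathbb R^n,\,R\in SO(n)}\|y(t)-b-Ry_\infty\|_Z\le C\psi(t),\tag{1.6}$$
$$\|y(t)-tv_\infty-y_\infty\|_V\le C\int_t^\infty\psi\,ds .\tag{1.7}$$
*Moreover $\|F(t)-\mathbb I\|_Q\le C\varepsilon^{1/3}$, each $y(t)$ is bi-Lipschitz on $\overline\Omega$, and the final volume of the wall is*
$$|y_\infty(\Omega_s)|=|\Omega_s|+\frac\gamma{\rho_s}\int_\Omega c^0 .\tag{1.8}$$

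**Theorem 3 (sharpness).** *In the setting of Theorem 2 the following hold.*

*(a) Let $c^0=0$, and let $v^0$ be a positive multiple of $WX$ for a fixed skew matrix $W\neq0$. There is $k>0$ such that, for all small $\varepsilon$ and $t_*=k\varepsilon^{-2/3}$,*
$$\inf_{t\le t_*}\|v(t)-v_\infty\|_{L^2}\ge C^{-1}\varepsilon,\qquad\|F(t_*)-\mathbb I\|_{L^2}\ge C^{-1}\varepsilon^{1/3}.$$
*In particular, the supremum of $\|v(t)-v_\infty\|_{L^2}$ over all admissible data of norm at most $\varepsilon_0$ is comparable to $t^{-3/2}$ for large $t$.*

*(b) Let $n=2$, and let $L_0$ be the initial angular momentum about the centre of mass. On $\Omega_s$, $\nabla y_\infty$ is within $O(\varepsilon)$ of the rotation by an angle $\theta_\infty$ with*
$$\tfrac43\nu_s|\Omega_s|\,\theta_\infty^3=L_0+O(\varepsilon^{4/3}).$$

For $n\ge4$ we obtain global existence only under a symmetry assumption.

**Theorem 4.** *Let $n\ge2$ and let $\varepsilon$ be small. The solution exists at least up to time $1/(C\varepsilon)$. Suppose also that the domains and data are symmetric under a subgroup of $O(n)$ that commutes with no nonzero skew matrix, such as the group of coordinate reflections. Then Theorem 2 holds with $\psi(t)=\varepsilon e^{-\alpha't}$ for some $\alpha'>0$.*

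There are three obstacles to a global theory. The final state is not known in advance. The elastic stress is not a lower-order term over long times. Most importantly, rigid rotations are undamped in the linearized problem, and they cannot be factored out, because the wall viscosity in [1] is not frame-indifferent (compare [6]).

Sections 4 and 5 bound all norms by the kinetic energy. Section 6 shows that a degenerate nonlinear friction stops the rotation. The exponents $3/2$ and $1/3$ come from this friction, so they are specific to this viscosity law.

## 2. Tools

Constants depend only on the domains, the coefficients, $p$, $q$ and the lengths of the time intervals used. We write $\|\cdot\|_r$ for the $L^r$ norm in space.

### 2.1. Function spaces

The mixed derivative theorem and interpolation give
$$\|\nabla z\|_{\mathbb H}\le C\|z\|_{\mathbb E},\qquad\|z\|_{\mathbb H}\le C\|z\|_{L^pL^q}^{1/2}\|z\|_{\mathbb E}^{1/2}.\tag{2.1}$$
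The embedding $\mathbb E(I)\subset C(\bar I;L^q)$ is compact. So for every $\eta>0$,
$$\|z\|_{\mathbb H}+\|z\|_{L^\infty L^q}\le\eta\|z\|_{\mathbb E}+C_\eta\|z\|_{L^2L^2}.\tag{2.2}$$
Since $q>n$, the Gagliardo–Nirenberg and Hölder inequalities give $\vartheta\in(0,1/(2p)]$ such that, on every subinterval $I'\subset I$ of length $\tau$,
$$\|\nabla z\|_{L^1(I';Q)}+\|\nabla z\|_{L^p(I';L^\infty)}\le C\tau^\vartheta\|z\|_{\mathbb E(I)}.\tag{2.3}$$

Coefficients will lie in the Banach algebra
$$\mathbb M(I)=C(\bar I;Q)\cap W_p^1(I;L^\infty),$$
on which smooth functions act in a locally Lipschitz way. Its elements multiply $L^pL^q$, $W_p^1L^q$ and $L^pQ$. By interpolation they multiply $\mathbb H$, and hence $\mathbb B$. Traces on $\Gamma$ from the fluid side also lie in $\mathbb B$, by extension across $\Gamma$. We extend $N$ to a $C^1$ field on $\overline\Omega$.

We need the following fact about truncation at $t=0$.

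**(Z)** In case (A), multiplication by $1_{t>0}$ is bounded on $\mathbb H$, and hence on $\mathbb B$, because $1/2<1/p$ [14]. In case (B),
$$\mathbb B(I)=W_q^{1/2-1/(2q)}(I;L^q(S))\cap L^q(I;W_q^{1-1/q}(S)).$$
Elements of $\mathbb H$ and $\mathbb B$ then have traces at $t=0$, and multiplication by $1_{t>0}$ is bounded on the subspaces with zero trace; see [16, Chapters 3 and 6]. These bounds hold on $\mathbb R$, so they do not depend on the position of $0$ in $I$.

For $y\in V$, the Piola identity gives
$$\operatorname{div}\operatorname{cof}\nabla y=0\ \text{ as a distribution in }\Omega,\qquad[\operatorname{cof}\nabla y]N=0\ \text{ on }\Gamma.\tag{2.4}$$
Also, $\int_{\Omega_f}\det\nabla y$ depends only on $y|_\Gamma$. Thus (1.4) involves $Y$ only through $Y|_{\Omega_s}$.

### 2.2. Known linear results

Let $\mathsf T(v,\pi)=2\nu e(v)-\pi\mathbb I$ and $\mathbb D(I)=\mathbb H(I)\cap W_p^1(I;W_q^{-1}(\Omega))$. In (L1) and (L2), data and solutions vanish before a time $t_0\in I$ whose distance from the left endpoint is at least $|I|/4$.

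**(L1)** For $(f,d,h)\in\mathbb Y_1:=(L^pL^q)^n\times\mathbb D\times\mathbb B^n$, the problem
$$\rho\partial_tv-\operatorname{div}\mathsf T(v,\pi)=f,\quad\operatorname{div}v=d,\quad[v]|_\Gamma=0,\quad[\mathsf T(v,\pi)]N=h$$
has a unique solution in $\mathbb E^n\times\mathbb P$, with norm at most $C\|(f,d,h)\|_{\mathbb Y_1}$.

**(L2)** In each phase, the problem $\partial_tc-D\Delta c=f$, $D\partial_Nc=h$ with $f\in L^pL^q$ and $h\in\mathbb B$ has a unique solution in $\mathbb E$, with the corresponding estimate.

**(L3)** For some $\lambda_0>0$, the map
$$(v,\pi)\mapsto\big(\lambda_0\rho v-\operatorname{div}\mathsf T(v,\pi),\ \operatorname{div}v,\ [\mathsf T(v,\pi)]N\big)$$
is an isomorphism from $V\times Q$ onto $\mathcal Y:=(L^q)^n\times Q\times W_q^{1-1/q}(S)^n$. The same holds for the one-phase traction problem in $\Omega_s$.

Statement (L1) and the two-phase part of (L3) are due to Maryani and Saito [13, main theorem and Theorem 2.8]; see also [18, Section 2.2]. Their hypothesis on the weak elliptic transmission problem holds for our bounded domains [9]. The one-phase part of (L3) is in [19], and (L2) is in [8, Theorem 2.3 and Section 6].

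To obtain (L1) from the formulation on $\mathbb R$ in [13], extend the data, cut them off smoothly in the first quarter of $I$, and write $d=\operatorname{div}\nabla\Delta_{\rm Dir}^{-1}d$. The energy identity shows that the solution vanishes before $t_0$. The boundary condition bounds $[\pi]$ in $\mathbb B$, and Poincaré's inequality then bounds $\pi$.

## 3. Local theory

Write (1.1) as $\mathcal LU=\mathcal N(F,U):=\mathcal Q(F)U+\mathcal N_0(F,c)$, where
$$\mathcal LU=\big(\rho\partial_tv-\operatorname{div}\mathsf T,\ \operatorname{div}v-\kappa\chi c,\ [\mathsf T]N,\ \partial_tc-D\Delta c,\ D\partial_Nc\big).$$
The last entry is taken on both sides of $\Gamma$ and on $\Gamma_s$. With
$$G_1(v,\pi)=(\mathcal V(F)-\mathcal V(\mathbb I))\nabla v-\pi(\operatorname{cof}F-\mathbb I),\qquad G_0=\mu\chi(J^{1-2/n}F-\operatorname{cof}F),$$
the nonlinear terms are
$$
\begin{aligned}
\mathcal Q(F)U=\big(&\rho(1-J)\partial_tv+\operatorname{div}G_1,\ \ (\mathbb I-\operatorname{cof}F):\nabla v+\kappa\chi(J-1)c,\ \ -[G_1]N,\\
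&(1-J)\partial_tc+\operatorname{div}(D(\mathcal A-\mathbb I)\nabla c),\ \ D(\mathbb I-\mathcal A)\nabla c\cdot N\big),\\
\mathcal N_0(F,c)=\big(&\operatorname{div}G_0,\ \ 0,\ \ -[G_0]N,\ \ -\chi J(\beta+\kappa c)c,\ \ \zeta1_\Gamma|(\operatorname{cof}F)N|[c]\big).
\end{aligned}
$$
Let $\mathbb Y$ be the product of the data spaces in (L1) and (L2). Solving first for $c$ and then for $(v,\pi)$ gives a bounded inverse $\mathcal L^{-1}$ on data that vanish before $t_0$.

Let $F_i=\nabla y_i$ with $y_i(t)\in V$ and with $\|F_i-\mathbb I\|_{\mathbb M}$ small. Then
$$
\begin{aligned}
\|(\mathcal Q(F_1)-\mathcal Q(F_2))U\|_{\mathbb Y}&\le C\|F_1-F_2\|_{\mathbb M}\|U\|_{\mathbb X},\\
\|\mathcal N_0(F_1,c_1)-\mathcal N_0(F_2,c_2)\|_{\mathbb Y}&\le C(1+\|c_1\|_{\mathbb E}+\|c_2\|_{\mathbb E})^2\big(\|F_1-F_2\|_{\mathbb M}+\|c_1-c_2\|_{\mathbb H}\big),
\end{aligned}\tag{3.1}
$$
and $\mathcal Q(\mathbb I)=0$, $\mathcal N_0(\mathbb I,0)=0$. All but three terms are covered by (2.1) and the multiplier property of $\mathbb M$. The three exceptions are handled as follows.

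- By (2.4), $[\pi(\operatorname{cof}F-\mathbb I)]N=[\pi](\operatorname{cof}F_s-\mathbb I)N$. So only $[\pi]\in\mathbb B$ is needed.
- For $m=\operatorname{cof}F_1-\operatorname{cof}F_2$, (2.4) gives $m:\nabla v=\operatorname{div}(m^\top v)$ in $\Omega$, and $\|m^\top v\|_{W_p^1L^q}\le C\|m\|_{\mathbb M}\|v\|_{\mathbb E}$.
- The quadratic term is controlled by $\|c_1c_2\|_{L^pL^q}\le\|c_1\|_{L^\infty L^q}\|c_2\|_{L^pL^\infty}\le C\|c_1\|_{\mathbb E}\|c_2\|_{\mathbb H}$.

**Lemma 3.1.** *There is $\delta_1>0$, and for each $M\ge1$ there is $\tau(M)\in(0,\frac12]$, with the following property. Let $0<\tau\le\tau(M)$ and $I=(T+\tau-1,T+\tau)$. Let $y_T\in V$ with $\|\nabla y_T-\mathbb I\|_Q\le\delta_1$. For $\|U\|_{\mathbb X(I)}\le M$ put*
$$F[U](t)=\nabla y_T+\int_T^{\max(t,T)}\nabla v\,ds,\qquad\mathcal N[U]=\mathcal N(F[U],U).$$
*If $U_1,U_2$ have norm at most $M$ and agree for $t<T$, then*
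$$\|\mathcal L^{-1}(\mathcal N[U_1]-\mathcal N[U_2])\|_{\mathbb X}\le\tfrac12\|U_1-U_2\|_{\mathbb X}.\tag{3.2}$$
*Suppose further that $U^*\in\mathbb X(I)$, that $\mathcal R:=1_{t>T}(\mathcal N[U^*]-\mathcal LU^*)\in\mathbb Y(I)$, and that $\|U^*\|+2\|\mathcal L^{-1}\mathcal R\|\le M$. Then there is $U\in\mathbb X(I)$ with $U=U^*$ for $t<T$, $\mathcal LU=\mathcal N[U]$ for $t>T$, and $\|U-U^*\|\le2\|\mathcal L^{-1}\mathcal R\|$.*

*Proof.* By (2.1) and (2.3),
$$\|F[U_i]-\mathbb I\|_{\mathbb M}\le C\delta_1+CM\tau^\vartheta,\qquad\|F[U_1]-F[U_2]\|_{\mathbb M}+\|c_1-c_2\|_{\mathbb H}\le C\tau^\vartheta\|U_1-U_2\|_{\mathbb X}.$$
The constants do not depend on $\tau$, because $|I|=1$. By (3.1), the Lipschitz constant in (3.2) is at most $C\delta_1+C_M\tau^\vartheta$, which we can make at most $\frac12$. Now apply the contraction principle to $U\mapsto U^*+\mathcal L^{-1}(\mathcal R+\mathcal N[U]-\mathcal N[U^*])$. ∎

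**Proof of Theorem 1.** *Existence.* By the trace theorem there are $v^*,\tilde c\in\mathbb E(-1,1)$ of norm at most $C\varepsilon$, with $[v^*]=0$ on $\Gamma$ and with values $v^0,c^0$ at $t=0$. Put $\pi^*=2\nu e(v^*)N\cdot N$ and $U^*=(v^*,\pi^*,\tilde c)$. Take $T=0$ and $y_T=\mathrm{id}$.

By (1.3), the second entry of $\mathcal N[U^*]-\mathcal LU^*$ vanishes at $t=0$. In case (B) so do the boundary entries. By (Z) and (3.1), $\|\mathcal R\|_{\mathbb Y}\le C\varepsilon$ for all small $\tau$, where $C$ depends on an upper bound for $\varepsilon$. Lemma 3.1 gives a solution of norm at most $C\varepsilon$. For small $\tau$ it satisfies $\|F-\mathbb I\|_Q\le\delta_1$.

*Uniqueness.* Let $U_1$ be a solution with $\|F_1-\mathbb I\|_Q\le\delta_1$ throughout, and let $U_2$ be any solution with the same data. Extend both by $U^*$ to $t<0$. The extensions lie in $\mathbb X$ by (Z); in case (B) the boundary condition gives $[\pi_i](0)=[\pi^*](0)$. If they agree up to a time $T\ge0$, then (3.2) shows that they agree a little longer. Hence $U_1=U_2$.

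*Sign.* Testing the equation for $c$ with $\varphi=c$ or with $\varphi=\min(c,0)$ gives
$$\frac12\frac d{dt}\int J\varphi^2+\int D\mathcal A\nabla\varphi\cdot\nabla\varphi+\zeta\int_\Gamma|(\operatorname{cof}F)N|[c][\varphi]+\int_{\Omega_s}J\Big(\beta+\frac{\kappa c}2\Big)\varphi^2=0.\tag{3.3}$$
Here $[c][\varphi]\ge0$ and $c\in L^1L^\infty$. If $c^0\geq0$, Gronwall's lemma gives $\min(c,0)=0$. The other bounds follow from (1.2). ∎

Fix $\ell\in(0,\frac14]$ such that for $\varepsilon\le1$ the solution exists on $[0,2\ell]$ with norm at most $C\varepsilon$. Put $I_t=(t-\ell,t)$ and
$$\mathcal H(T)=\sup_{0\le t\le T}\|F(t)-\mathbb I\|_Q+\sup_{\ell\le t\le T}\|U\|_{\mathbb X(I_t)}.$$

**Lemma 3.2.** *There are $\delta_2,\tau_1,C_0>0$ such that any solution on $[0,T]$ with $T\ge2\ell$ and $\mathcal H(T)\le\delta_2$ extends to $[0,T+\tau_1]$, with $\mathcal H(T+\tau_1)\le C_0\mathcal H(T)$.*

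*Proof.* Extend $U|_{I_T}$ to $U^*\in\mathbb X(T-1,T+1)$ with norm at most $C\mathcal H(T)$, and put $F^*=F(T)+\int_T^t\nabla v^*$. By (3.1), $\mathcal N(F^*,U^*)-\mathcal LU^*$ has $\mathbb Y$-norm at most $C\mathcal H(T)$. It vanishes on $I_T$, so $\mathcal R$ is its product with a fixed smooth cutoff in time. Apply Lemma 3.1 with $M=1$. ∎

## 4. Equilibria and elastic relaxation

Put the origin at the centroid of $\Omega_s$. Let $\mathcal P$ be the orthogonal projection of $L^2(\Omega_s)^n$ onto the fields $b+WX$ with $W$ skew. Let $\mathcal E$ be Stein's extension operator from $\Omega_s$ to $\Omega$. For $u\in Z$ define $\mathcal Gu\in Q_0$ by
$$\mathcal Gu=\operatorname{div}u\ \text{ in }\Omega_s,\qquad\mathcal Gu=|\Omega_f|^{-1}\int_\Gamma u\cdot N\ \text{ in }\Omega_f .$$

**Lemma 4.1.** *The operator*
$$\mathcal L_0(u,\Pi)=\big(\mathcal Pu-\operatorname{div}(2\mu e(u)-\Pi\mathbb I),\ \mathcal Gu,\ [2\mu\chi e(u)-\Pi\mathbb I]N\big)$$
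*is an isomorphism from $Z\times Q_0$ onto $L^q(\Omega_s)^n\times Q_0\times W_q^{1-1/q}(S)^n$.*

*Proof.* It arises from the one-phase isomorphism in (L3) by adding one scalar unknown, one scalar equation and a compact operator. So it is Fredholm of index zero.

If $\mathcal L_0(u,\Pi)=0$, testing with $u$ gives $\|\mathcal Pu\|_2^2+2\mu\|e(u)\|_2^2=\int_\Omega\Pi\,\mathcal Gu=0$. Hence $u=0$. Then $\nabla\Pi=0$ and $[\Pi]=0$ on $S$, so $\Pi=0$. ∎

**Lemma 4.2.** *For $g$ near $1$ in $W_q^1(\Omega_s)$ there is an equilibrium $(Y,\Pi)$ for $g$ with $\mathcal P(Y-\mathrm{id})=0$. It depends smoothly on $g$ and equals $(\mathrm{id},0)$ for $g=1$.*

*Proof.* Put $Y=\mathrm{id}+\mathcal Eu$. In (1.4), replace the first equation by $\mathcal Pu-\operatorname{div}\mathcal S=0$ in $\Omega_s$. In $\Omega_f$ the equation $\operatorname{div}\mathcal S=0$ holds by (2.4). The linearization at $(u,\Pi,g)=(0,0,1)$ is $\mathcal L_0(u,\Pi+\mu\chi\operatorname{div}u)$, so the implicit function theorem solves the modified problem.

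Write $\mathcal Pu=b+WX$ and test with $b+WY$. Since $\mathcal S\nabla Y^\top$ is symmetric, we get $\int_{\Omega_s}\mathcal Pu\cdot(b+WY)=0$. Thus $\|\mathcal Pu\|_2^2\le C\|u\|_2\|\mathcal Pu\|_2^2$, and $\mathcal Pu=0$ for small $u$. ∎

**Lemma 4.3.** *Let $z\in\mathbb C$ with $\operatorname{Re}z>0$, and let $\mathsf T_z$ be $\mathsf T(v,\pi)$ with $\nu_s$ replaced by $z$. For complex-valued $(v,\pi)\in V\times Q$,*
$$\|v\|_V+\|\pi\|_Q\le C_z\big(\|(\operatorname{div}\mathsf T_z,\operatorname{div}v,[\mathsf T_z]N)\|_{\mathcal Y}+\|v\|_{W_q^1}+\|\pi\|_q\big).$$

*Proof.* Away from $\Gamma$ this is the usual Stokes estimate, after dividing by the viscosity. Near a point of $\Gamma$, flatten the interface and reflect one phase. This gives a Douglis–Nirenberg system with $2n$ boundary conditions. At the chosen point its principal determinant is a nonzero multiple of $|\xi|^{4n}$, so it is properly elliptic.

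To check the complementing condition, take a solution of the homogeneous flat problem that has tangential frequency $\xi'\ne0$ and decays as $|X_n|\to\infty$. Testing with $\bar v$ gives
$$\nu_f\int_{-\infty}^0|e(v)|^2\,dX_n+z\int_0^\infty|e(v)|^2\,dX_n=0 .$$
Hence $e(v)=0$, and decay forces $v=0$ and $\pi=0$. The local $L^q$ estimates of [5, Section 10] and a partition of unity give the claim. ∎

Given $u\in Z$ and $(f,d,h)\in\mathcal Y$, use (L3) to solve
$$
\begin{gathered}
\lambda_0\rho v+\chi\mathcal Pu-\operatorname{div}\big(\mathsf T(v,\pi)+2\mu\chi e(u)\big)=f,\\
\operatorname{div}v+\mathcal Gu=d,\qquad[\mathsf T(v,\pi)+2\mu\chi e(u)]N=h .
\end{gathered}\tag{4.1}
$$
Write $v|_{\Omega_s}=Au+B(f,d,h)$. This defines bounded operators $A:Z\to Z$ and $B:\mathcal Y\to Z$.

**Lemma 4.4.** *There is $\alpha_0>0$ with $\|e^{tA}\|\le Ce^{-\alpha_0t}$ for $t\ge0$.*

*Proof.* Let $\operatorname{Re}\lambda\ge0$ and $\lambda u-Au=k$. Let $(v,\pi)$ solve (4.1) with $(f,d,h)=0$. Then $v=\lambda u-k$ in $\Omega_s$. The second equation gives $\mathcal G(v|_{\Omega_s})=-\mathcal Gu$, so $(1+\lambda)\mathcal Gu=\mathcal Gk$. We claim that
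$$\|u\|_Z\le C_\lambda\big(\|k\|_Z+\|v\|_{W_q^1}+\|\pi\|_q\big).\tag{4.2}$$

If $\lambda\ne0$, substitute $u=(v+k)/\lambda$ and apply Lemma 4.3 with $z=\nu_s+\mu/\lambda$. If $\lambda=0$, then $v=-k$ in $\Omega_s$. The Dirichlet estimate for the Stokes system in $\Omega_f$ bounds $\|v\|_V+\|\pi\|_{W_q^1(\Omega_f)}$ by the right side of (4.2). Lemma 4.1, applied to $(u,\chi\pi)$, then gives (4.2).

Now suppose $k=0$. Then $\mathcal Gu=0$ and $\operatorname{div}v=0$. Testing with $\bar v$ gives
$$\int_\Omega\big(\lambda_0\rho|v|^2+2\nu|e(v)|^2\big)+\bar\lambda\int_{\Omega_s}\big(|\mathcal Pu|^2+2\mu|e(u)|^2\big)=0,$$
so $v=0$. If $\lambda\ne0$, this means $u=0$. If $\lambda=0$, then $\pi\in Q_0$ and $\mathcal L_0(u,\pi)=0$, so again $u=0$.

The map $u\mapsto(v,\pi)\in W_q^1\times L^q$ is compact. Hence (4.2) and injectivity show that $\lambda-A$ is bounded below whenever $\operatorname{Re}\lambda\ge0$. A spectral point of maximal real part lies on the boundary of the spectrum, so it is an approximate eigenvalue. Therefore the spectrum of the bounded operator $A$ lies in the open left half-plane. ∎

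## 5. A priori estimates in every dimension

In Sections 5 and 6 we consider a solution on $[0,T]$, $T\ge2\ell$, with
$$\varepsilon\le\delta,\qquad\mathcal H(T)\le\delta,\tag{5.1}$$
where $\delta$ is small. Constants do not depend on $T$, $\delta$ or $\varepsilon$. Note that $\|F-\mathbb I\|_{\mathbb M(I_t)}\le C\delta$.

To *localize* an equation at $t\ge2\ell$, multiply it by a smooth cutoff that equals $1$ on $I_t$ and vanishes before $t-\frac32\ell$. Then apply (L1) or (L2) on $(t-2\ell,t)$. A norm on this interval is at most $C$ times the supremum of the same norms on $I_s$, $t-\ell\le s\le t$.

### 5.1. The concentration

We have
$$\|c\|_{H^1(\dot\Omega)}^2\le C\big(\|\nabla c\|_2^2+\|[c]\|^2_{L^2(\Gamma)}+\|c\|^2_{L^2(\Omega_s)}\big),\qquad\int|c|^3\le C\|c\|_q\|c\|^2_{H^1(\dot\Omega)} .$$
Since $\|c\|_q\le C\delta$, identity (3.3) with $\varphi=c$ gives $\|c(t)\|_2\le C\varepsilon e^{-\alpha t}$. We fix such an $\alpha>0$ with $\alpha\le\min(1,\alpha_0/2)$.

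The last two entries of $\mathcal N$ are bounded by $C\delta\|c\|_{\mathbb E}+C\|c\|_{\mathbb H}$. Localization and (2.2) therefore give
$$\|c\|_{\mathbb E(I_t)}\le C(\delta+\eta)\sup_{t-\ell\le s\le t}\|c\|_{\mathbb E(I_s)}+C_\eta\varepsilon e^{-\alpha t}.$$
Multiply by $e^{\alpha t}$, take the supremum and absorb. Together with (1.2), and writing $g_T=g(T)$, we obtain
$$\|c\|_{\mathbb E(I_t)}+\|g-g_T\|_{\mathbb M(I_t)}\le C\varepsilon e^{-\alpha t},\qquad\|g_T-1\|_Q\le C\varepsilon.\tag{5.2}$$

### 5.2. Decomposition of the motion

Let $\bar v$ and $\bar y$ be the means of $v$ and $y$ with respect to $\rho J\,dX$. Put
$$w=v-\bar v,\qquad K=\frac12\int_\Omega\rho J|w|^2 .$$
Since $\int\operatorname{div}P=0$, we have $\dot{\bar v}\int\rho J=\int\rho\dot Jw$. Hence
$$|\dot{\bar v}|\le C\varepsilon e^{-\alpha t}\|w\|_2 .\tag{5.3}$$

Let $(Y,\Pi)$ be the equilibrium for $g_T$ given by Lemma 4.2. It lies within $C\varepsilon$ of $(\mathrm{id},0)$. Put $\varpi=\pi-\Pi$. On $\Omega_s$ we write
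$$y(t)=b(t)+R(t)Y+u(t),\qquad R(t)\in SO(n),\qquad\mathcal Pu(t)=0.\tag{5.4}$$
Here $b$ is the mean of $y$ over $\Omega_s$, and $R$ solves $\operatorname{skew}\int_{\Omega_s}(y-RY)\otimes X=0$.

The matrix $\int_{\Omega_s}X\otimes X$ is positive definite. So the map
$$W\mapsto\operatorname{skew}\Big(W\int_{\Omega_s}X\otimes X\Big)\tag{5.5}$$
is invertible on skew matrices. By the implicit function theorem, $R$ is a smooth function of $\int_{\Omega_s}y\otimes X$ near its initial value. It follows that $R(0)=\mathbb I$, $\|u(0)\|_Z\le C\varepsilon$, $|R-\mathbb I|+\|u\|_Z\le C\delta$, and
$$\dot u=w+r,\qquad|\dot R|+\|r\|_Z\le C\|w\|_2 .\tag{5.6}$$
In particular, $\|\mathcal Eu\|_{\mathbb E(I_t)}\le C\sup_{I_t}(\|u\|_Z+\|w\|_q)$.

Set $a(t)=\|w\|_{\mathbb E(I_t)}+\|\varpi\|_{\mathbb P(I_t)}$.

**Proposition 5.1.** *For $\ell\le t\le T$,*
$$a(t)^2+\|u(t)\|_Z^2\le C\varepsilon^2e^{-2\alpha t}+C\int_0^te^{-2\alpha(t-s)}K(s)\,ds.\tag{5.7}$$

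*Proof. Step 1: the perturbed system.* Let $\tilde F=R\nabla Y+\nabla\mathcal Eu$, which equals $F$ in $\Omega_s$. Put
$$\Sigma=\mathcal V(F)\nabla w-\varpi\operatorname{cof}F+\mathcal S(\tilde F;g,\Pi)-\mathcal S(R\nabla Y;g_T,\Pi).$$
The last term equals $R\,\mathcal S(\nabla Y;g_T,\Pi)$, and $\Pi$ is constant in $\Omega_f$. So (1.4) and (2.4) give $\operatorname{div}\Sigma=\operatorname{div}P$ and $[\Sigma]N=0$.

Both $\tilde F$ and $R\nabla Y$ lie within $C\delta$ of $\mathbb I$ in $\mathbb M(I_t)$. Taylor's formula gives
$$
\begin{aligned}
\mathcal S(\tilde F;g_T,\Pi)-\mathcal S(R\nabla Y;g_T,\Pi)&=\mu\chi\big(2e(u)-(\operatorname{div}u)\mathbb I\big)+m_1\nabla\mathcal Eu,\\
\det\tilde F-\det\nabla Y&=\operatorname{div}\mathcal Eu+m_2:\nabla\mathcal Eu,
\end{aligned}
$$
with $\|m_i\|_{\mathbb M(I_t)}\le C\delta$. The left side of the second line equals $g^n-g_T^n$ in $\Omega_s$ and has integral zero over $\Omega_f$. By (5.2),
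$$\|\mathcal Gu\|_{\mathbb H(I_t)}\le C\delta\|\mathcal Eu\|_{\mathbb E(I_t)}+C\varepsilon e^{-\alpha t},\qquad\|\operatorname{div}u(t)\|_2\le C\delta\|u(t)\|_{H^1}+C\varepsilon e^{-\alpha t}.\tag{5.8}$$

Thus $\Sigma=\mathsf T(w,\varpi)+2\mu\chi e(u)+G$, where
$$G=G_1(w,\varpi)+m_1\nabla\mathcal Eu-\mu\chi(\operatorname{div}u)\mathbb I+\mu\chi(g^{n-2}-g_T^{n-2})F .$$
We arrive at
$$\rho\partial_tw-\operatorname{div}\big(\mathsf T(w,\varpi)+2\mu\chi e(u)\big)=f,\quad\operatorname{div}w=d,\quad[\mathsf T(w,\varpi)+2\mu\chi e(u)]N=h,\tag{5.9}$$
with
$$f=\rho(1-J)\partial_tw-\rho J\dot{\bar v}+\operatorname{div}G,\qquad d=(\mathbb I-\operatorname{cof}F):\nabla w+\kappa\chi Jc,\qquad h=-[G]N .$$
By (3.1), (5.2), (5.3) and (5.8),
$$\|(f,d,h)\|_{\mathbb Y_1(I_t)}+\|\mathcal Gu\|_{\mathbb H(I_t)}\le C\delta\Big(a(t)+\sup_{I_t}\|u\|_Z\Big)+C\varepsilon e^{-\alpha t}.\tag{5.10}$$

*Step 2: the velocity.* Fix $t$ and put
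$$\mathsf A=\sup_{\ell\le s\le t}e^{\alpha s}a(s),\qquad\mathsf U=\sup_{0\le s\le t}e^{\alpha s}\|u(s)\|_Z,\qquad\mathsf W=\sup_{0\le s\le t}e^{\alpha s}\|w(s)\|_q .$$
Localize (5.9), treating the terms with $e(u)$ as data. For $s\le2\ell$ use $a(s)\le C\varepsilon$ instead. This gives
$$\mathsf A\le C(\varepsilon+\delta\mathsf A+\mathsf U+\mathsf W).\tag{5.11}$$

*Step 3: the displacement.* Since $\mathcal Pu=0$, system (5.9) at almost every time is (4.1) with data $(f+\lambda_0\rho w-\rho\partial_tw,\ d+\mathcal Gu,\ h)$. Put $B_1w=B(\rho w,0,0)$ and $\tilde u=u+B_1w$. This substitution is in the spirit of Pego [15] and Rybka [17]. It cancels the inertial term: by (5.6),
$$\frac{d\tilde u}{dt}=A\tilde u+(\lambda_0-A)B_1w+r+B(f,d+\mathcal Gu,h).$$
Duhamel's formula, Lemma 4.4, (5.10) and $\alpha\le\alpha_0/2$ give
$$\mathsf U\le C(\varepsilon+\mathsf W+\delta\mathsf A+\delta\mathsf U).\tag{5.12}$$

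For small $\delta$, (5.11) and (5.12) imply $\mathsf A+\mathsf U\le C(\varepsilon+\mathsf W)$. By (2.2),
$$\mathsf W\le\eta\mathsf A+C_\eta\Big(\int_0^te^{2\alpha s}K\,ds\Big)^{1/2}.$$
Choosing $\eta$ small proves (5.7). ∎

### 5.3. The energy

The dissipation is
$$\mathcal D=2\nu_f\int_{\Omega_f}|\operatorname{sym}(\nabla vF^{-1})|^2+2\nu_s\int_{\Omega_s}J|e(v)|^2 .$$

**Proposition 5.2.** *We have $\|U\|_{\mathbb X(I_t)}+\|u(t)\|_Z\le C\varepsilon$. Moreover, there is an absolutely continuous function $E$ on $[0,T]$ with $\dot E\le-\mathcal D$ and*
$$C^{-1}\big(K+\|u\|_{H^1}^2+\varepsilon^2e^{-\alpha t}\big)\le E(t)\le C\varepsilon^2e^{-\alpha t}+C\int_0^te^{-2\alpha(t-s)}K(s)\,ds.\tag{5.13}$$

*Proof.* Define
$$\Phi(z)=\int_\Omega\Big(\mu\chi\big(\tfrac12g_T^{n-2}|\nabla z|^2-\det\nabla z\big)-\Pi\det\nabla z\Big),\qquad\Psi(t)=\Phi(y(t))-\Phi(Y).$$
The functional $\Phi$ depends only on $z|_{\Omega_s}$ and is invariant under rigid motions. By (1.4), $b+RY$ is a critical point. Expanding $\Phi(b+RY+\mathcal Eu)$ to second order gives
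$$\Psi=\mu\int_{\Omega_s}\big(|e(u)|^2-\tfrac12(\operatorname{div}u)^2\big)+O(\delta\|u\|_{H^1}^2).$$
Korn's inequality, $\mathcal Pu=0$ and (5.8) yield
$$C^{-1}\|u\|_{H^1}^2-C\varepsilon^2e^{-2\alpha t}\le\Psi\le C\|u\|^2_{H^1}.\tag{5.14}$$

Testing the momentum equation with $w$ gives $\frac d{dt}(K+\Psi)=-\mathcal D+\mathfrak r$, where
$$\mathfrak r=\int_\Omega\big(\tfrac12\rho|w|^2+\varpi\big)\dot J-\mu\int_{\Omega_s}(g^{n-2}-g_T^{n-2})F:\nabla w .$$
By (5.2), $\int_{I_t}|\mathfrak r|\le C\varepsilon e^{-\alpha t}a(t)$. With (5.7) and (5.14) this gives $\sup K\le C\varepsilon^2+C\varepsilon\sup\sqrt K$. Hence $K\le C\varepsilon^2$, and (5.7) gives $a+\|u\|_Z\le C\varepsilon$. Together with (5.3), this proves the first claim.

It also gives $\int_t^T|\mathfrak r|\le C\varepsilon^2e^{-\alpha t}$. For a large constant $C_1$ put
$$E=K+\Psi+\int_t^T\mathfrak r\,ds+C_1\varepsilon^2e^{-\alpha t}.$$
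Then $\dot E\le-\mathcal D$. The bounds (5.13) follow from (5.14), (5.7) and $K(t)\le Ca(t)^2$. For $t\le\ell$ the upper bound follows from $E(t)\le E(0)\le C\varepsilon^2$. ∎

## 6. The rotation

### 6.1. Angular momentum

Let $L=\operatorname{skew}\int\rho J\,w\otimes(y-\bar y)$, so that $|L|\le C\sqrt K$. For a skew matrix $W$, test the momentum equation with $W(y-\bar y)$. Every part of $PF^\top$ is symmetric except the viscous stress of the wall. Since $\int\rho Jw=\int\rho J(y-\bar y)=0$, we get
$$\dot L:W=-2\nu_s\int_{\Omega_s}J\,e(v):\operatorname{sym}(WF)+\int_\Omega\rho\dot J\,w\cdot W(y-\bar y).\tag{6.1}$$
The last term is $O(\varepsilon e^{-\alpha t}\sqrt K\,|W|)$.

**Lemma 6.1.** *The skew matrix $\Lambda=\dot RR^\top$ satisfies $L:\Lambda\ge\frac32K-C\mathcal D$.*

*Proof.* We have $\|e(w)\|_2\le C\sqrt{\mathcal D}+C\delta\|\nabla w\|_2$. Put $\mathfrak e=\sqrt{\mathcal D}+\delta\sqrt K$. By Korn's inequalities on $\Omega$,
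$$w=b'+W'X+w',\qquad b'\in\mathbb R^n,\quad W'\text{ skew},\quad\|w'\|_2\le C\mathfrak e .$$
Differentiating the equation for $R$ gives $\operatorname{skew}\int_{\Omega_s}(w-\Lambda RY)\otimes X=0$. Here $RY=X+O(\delta)$ and $|\Lambda|\le C\sqrt K$. Since (5.5) is invertible, $|W'-\Lambda|\le C\mathfrak e$.

Thus $w-\Lambda(y-\bar y)$ is within $C\mathfrak e$ of a constant in $L^2$. Its weighted mean is zero, so its norm is at most $C\mathfrak e$. Hence $L:\Lambda\ge2K-C\sqrt K\,\mathfrak e$, and the claim follows. ∎

The next lemma is the only place where the dimension is restricted.

**Lemma 6.2.** *Let $n\in\{2,3\}$. Let $H:[t_0,t_1]\to\mathbb R^{n\times n}$ be continuous, with $|H|\le2$ and $H^\top H$ constant. If $|\operatorname{sym}(H(t)-H(t_0))|\le\varsigma$ for all $t$, then $|H(t)-H(t_0)|^2\le C\varsigma$ for all $t$.*

*Proof.* Write $H=H_++H_-$ for the symmetric and skew parts, with $H_-=(h_{ij})$. Choose an orthonormal basis in which $H_+(t_0)$ is diagonal. We have
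$$H^\top H=H_+^2+(H_+H_--H_-H_+)-H_-^2 .$$
Replacing $H_+$ by $H_+(t_0)$ changes this by $O(\varsigma)$. After the replacement the commutator has zero diagonal. Hence, for each $i$, the sum $\sum_jh_{ij}(t)^2$ stays within $O(\varsigma)$ of its initial value.

For $n\le3$ these sums determine the individual squares linearly. So $|h_{ij}(t)^2-h_{ij}(t_0)^2|\le C'\varsigma$.

If $h_{ij}(t_0)^2\le C'\varsigma$, then $|h_{ij}(t)-h_{ij}(t_0)|^2\le6C'\varsigma$. Otherwise $h_{ij}$ never vanishes, so it keeps its sign, and $|h_{ij}(t)-h_{ij}(t_0)|^2\le|h_{ij}(t)^2-h_{ij}(t_0)^2|$. Finally, $|H_+(t)-H_+(t_0)|^2\le4\varsigma$. ∎

The lemma fails for $n=4$, as a path of orthogonal complex structures shows.

### 6.2. Decay of the energy

**Proposition 6.3.** *If $n\in\{2,3\}$ and $\delta$ is small, then $E\le C\psi^2$ on $[0,T]$.*

*Proof.* Let $E/\psi^2$ attain its maximum at $t_1$. If $t_1\le\varepsilon^{-2/3}$, the maximum is at most $8E(0)/\varepsilon^2\le C$. So assume $t_1>\varepsilon^{-2/3}$. For $\eta\in(0,\frac12]$, to be chosen later, put
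$$\tau=\eta t_1,\qquad t_0=t_1-\tau,\qquad\omega^2=E(t_1).$$
The constants in Steps 1–3 do not depend on $\eta$.

*Step 1: little energy is lost on $[t_0,t_1]$.* By maximality, $E(s)\le\omega^2\psi(s)^2/\psi(t_1)^2$. Hence
$$E(t_0)\le(1+C\eta)\omega^2,\qquad E(s)\le C(1+t_0-s)^3\omega^2\quad(s\le t_0).$$
It follows that $K+\|u\|_{H^1}^2\le C\omega^2$ on $[t_0,t_1]$, and that
$$\int_{t_0}^{t_1}\mathcal D\le C\eta\omega^2,\qquad\sigma:=\int_{t_0}^{t_1}\sqrt{\mathcal D}\le C\sqrt{\eta\tau}\,\omega.\tag{6.2}$$
Integrate the upper bound in (5.13) over $[t_0,t_1]$. Since $E\ge\omega^2$ there and $\varepsilon^2e^{-\alpha t_0}\le CE(t_0)$, we obtain
$$\tau\omega^2\le C\omega^2+C\int_{t_0}^{t_1}K.\tag{6.3}$$

*Step 2: the body turns only a little.* Let $R_0=R(t_0)$ and $\phi=\max_{[t_0,t_1]}|R-R_0|$. In $\Omega_s$ the dissipation controls $\operatorname{sym}\dot F=e(v)$. Since $F=R\nabla Y+\nabla u$ there,
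$$\|\operatorname{sym}((R(t)-R_0)\nabla Y)\|_{L^2(\Omega_s)}\le C(\sigma+\omega).\tag{6.4}$$
Apply Lemma 6.2 to $H(t)=R(t)\,|\Omega_s|^{-1}\int_{\Omega_s}\nabla Y$. The constant factor is close to $\mathbb I$, so
$$\phi^2\le C(\sigma+\omega).\tag{6.5}$$

*Step 3: a virial estimate.* Put $\hat R=RR_0^\top$ and $\Theta=\operatorname{skew}\hat R$. Then $\Theta(t_0)=0$, $|\Theta|\le\phi$ and $\dot\Theta=\Lambda+O(\delta\sqrt K)$. By Lemma 6.1,
$$K\le L:\dot\Theta+C\mathcal D.\tag{6.6}$$
The identity $\mathbb I-\hat R^\top=\Theta+\frac12(\mathbb I-\hat R)^\top(\mathbb I-\hat R)$ gives $\Theta R=R-R_0+O(\phi^2)$. By (6.4) and (6.5),
$$\|\operatorname{sym}(\Theta F)\|_{L^2(\Omega_s)}\le C(\sigma+\omega).$$
Now integrate (6.6) by parts in time and use (6.1) with $W=\Theta(t)$:
$$\int_{t_0}^{t_1}K\le L(t_1):\Theta(t_1)-\int_{t_0}^{t_1}\dot L:\Theta+C\omega^2\le C\big(\omega\phi+\sigma(\sigma+\omega)+\omega^2\big).$$
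Combine this with (6.2), (6.3) and (6.5). If $\tau\ge1$, we get a constant $C_2\ge1$ with
$$\tau\omega^2\le C_2\big(\omega^2+\eta\tau\omega^2+\tau^{1/4}\omega^{3/2}\big).$$

*Step 4: conclusion.* Choose $\eta=1/(4C_2)$. For small $\delta$ we have $\tau\ge\eta\varepsilon^{-2/3}\ge4C_2$, so the first two terms on the right can be absorbed. Thus $\omega\le C\tau^{-3/2}\le C\psi(t_1)$. ∎

## 7. Proofs of the global results

**Proof of Theorem 2.** Fix $\delta\le\min(\delta_1,\delta_2)$ small enough for Sections 5 and 6. Assume (5.1). Propositions 5.1 and 6.3, together with $\psi(s)\le(1+t-s)^{3/2}\psi(t)$ for $s\le t$, give
$$a(t)+\|u(t)\|_Z\le C\psi(t)\qquad(\ell\le t\le T).\tag{7.1}$$
Since $\int_0^\infty\psi=2\varepsilon^{1/3}$, it follows that
$$\int_0^T\big(\|\nabla v\|_Q+|\dot R|\big)\,dt\le C\varepsilon^{1/3}.\tag{7.2}$$
With Proposition 5.2 we get $\mathcal H(T)\le C_3\varepsilon^{1/3}$.

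Choose $\varepsilon_0\le\delta$ so small that $\mathcal H(2\ell)\le\delta$ and $C_0C_3\varepsilon_0^{1/3}\le\delta$. By Lemma 3.2, if (5.1) holds at $T$, then the solution extends and (5.1) holds at $T+\tau_1$. By induction the solution is global, and all the estimates hold for every $T$. Uniqueness was shown in Section 3. The map $y(t)-\mathrm{id}$ has Lipschitz constant $O(\varepsilon^{1/3})$, so $y(t)$ is bi-Lipschitz.

Estimate (5.2) gives $g_\infty$ and (1.5). By (5.3), $\bar v$ converges exponentially to some $v_\infty$. Let $(Y_\infty,\Pi_\infty)$ be the equilibrium for $g_\infty$ from Lemma 4.2. The equilibrium for $g_T$ differs from it by $O(\varepsilon e^{-\alpha T})$. So (7.1) with $t=T$ gives (1.6) with $Y_\infty$ in place of $y_\infty$.

Integrating $v-v_\infty$ in time gives $y_\infty$ and (1.7). Letting $t\to\infty$ shows that $y_\infty=b_\infty+R_\infty Y_\infty$ on $\Omega_s$ for some rigid motion. Hence $(y_\infty,\Pi_\infty)$ is an equilibrium, and (1.6) holds as stated.

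Finally,
$$\frac d{dt}\int_\Omega Jc=-\beta\int_{\Omega_s}Jc=-\frac\beta\kappa\frac d{dt}\int_{\Omega_s}J .$$
Integrating over $(0,\infty)$ gives (1.8). ∎

**Proof of Theorem 3.** (a) These data are admissible in both cases (A) and (B). We have $c=0$ and $J=1$, and $L(0):W\ge2k_1\varepsilon$ for some $k_1>0$. Since $\operatorname{sym}(WF)=\operatorname{sym}(W(F-\mathbb I))$, identity (6.1) gives
$$|(L(t)-L(0)):W|\le C\varepsilon^{1/3}\int_0^t\sqrt{\mathcal D}\le C\varepsilon^{4/3}\sqrt t .$$
For small $k$ it follows that $L(t):W\ge k_1\varepsilon$ on $[0,t_*]$. Since $L:W=\int\rho(v-v_\infty)\cdot W(y-\bar y)$, the first lower bound follows.

Let $X_c$ be the initial centre of mass. On $[0,t_*]$,
$$\frac d{dt}\int\rho\,(y-X)\cdot W(X-X_c)=\int\rho\,w\cdot W(X-X_c)=L:W+O(\varepsilon^{4/3})\ge\tfrac12k_1\varepsilon .$$
Integration and Poincaré's inequality give the second lower bound. For the last assertion, given a large $t$, take $\varepsilon=(k/t)^{3/2}$. The matching upper bound follows from (1.6).

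(b) Let $W=\begin{pmatrix}0&-1\\1&0\end{pmatrix}$, so that $L(0):W=L_0$. Write $R=e^{\theta W}$ with $\theta(0)=0$. Uniformly on $\Omega_s$ we have $F=R+O(\varepsilon)$ and $J=1+O(\varepsilon)$. Also $\operatorname{sym}(WR)=-\sin\theta\,\mathbb I$. So (6.1) and (7.2) give
$$L(T):W-L_0=2\nu_s\int_0^T\sin\theta\,\frac d{dt}\Big(\int_{\Omega_s}\operatorname{tr}F\Big)dt+O(\varepsilon^{4/3}).$$
Here $\int_{\Omega_s}\operatorname{tr}F=2|\Omega_s|\cos\theta+O(\varepsilon)$. After an integration by parts, the $O(\varepsilon)$ term contributes $O(\varepsilon^{4/3})$, by (7.2). Therefore
$$L(T):W-L_0=-4\nu_s|\Omega_s|\int_0^{\theta(T)}\sin^2s\,ds+O(\varepsilon^{4/3})=-\tfrac43\nu_s|\Omega_s|\,\theta(T)^3+O(\varepsilon^{4/3}).$$
As $T\to\infty$ we have $L(T)\to0$ and $R(T)\to R_\infty$. This proves the formula, with $\theta_\infty$ the angle of $R_\infty$. ∎

**Proof of Theorem 4.** Under (5.1), Proposition 5.2 gives $\mathcal H(T)\le C\varepsilon(1+T)$ in every dimension. The induction in the proof of Theorem 2 therefore runs up to time $1/(C\varepsilon)$.

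In the symmetric case the data satisfy $v^0(OX)=Ov^0(X)$ and $c^0(OX)=c^0(X)$ for all $O$ in the group. By uniqueness the solution has the same symmetry. Hence $L$ commutes with the group, so $L=0$. Lemma 6.1 gives $K\le C\mathcal D$.

For $0<\lambda\le\alpha/2$, the inequality $\dot E\le-\mathcal D$ and (5.13) now give
$$e^{\lambda t}E(t)+\int_0^te^{\lambda s}\mathcal D\,ds\le E(0)+\lambda\int_0^te^{\lambda s}E\,ds\le C\varepsilon^2+C\lambda\int_0^te^{\lambda s}\mathcal D\,ds .$$
For small $\lambda$ we get $E(t)\le C\varepsilon^2e^{-\lambda t}$. This replaces Proposition 6.3, and the proof of Theorem 2 applies with $\psi(t)=\varepsilon e^{-\lambda t/2}$. ∎
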